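\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{warn}[thm]{Warning}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\K}{\mathbf K}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\op}{\textup{op}}
\newcommand{\gl}{\textup{gl}}
\newcommand{\id}{\textup{id}}
\newcommand{\pto}{\rightharpoonup}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ch}{ch}

\title[Partial commutative monoids and connective spectra]{Discrete partial commutative monoids model all connective spectra}
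\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the homotopy theory of connective spectra is a localization of the category of \emph{sets} with a strictly commutative and associative, partially defined addition. The same holds for genuine $G$-spectra, for every finite group $G$. Moreover, every connective homology theory has a Dold--Thom description by configurations with labels in a discrete set. We also realize all connective global spectra, and we identify the finite connective spectra as those coming from finite generalized orthoalgebras.
\end{abstract}

\section*{Introduction}
A commutative monoid determines a connective spectrum, but only an Eilenberg--Mac\,Lane spectrum. The classical way to reach the others is to pass to symmetric monoidal categories, where commutativity holds up to coherent isomorphism. By a theorem of Thomason \cite{Th95}, these account for all connective spectra. Lenz \cite{Le1} showed that one can do without the coherence isomorphisms: symmetric monoidal categories have the same homotopy theory as Schwede's \emph{parsummable categories} \cite{Sch}, whose sum is strictly commutative and associative but exists only for certain pairs. He also proved equivariant and global forms of Thomason's theorem for them \cite{Le2}.

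In these results the input is still a category. We show here that one can do without its morphisms as well. Knowing which sums exist, and what they are, suffices to encode any connective spectrum.

Let $M$ be a \emph{partial commutative monoid}, that is, a set with a strictly unital, commutative and associative partial addition. For a pointed space $Y$, let $M[Y]$ be the space of finite configurations in $Y$ labelled by a summable family in $M$. Labels are added when points collide and discarded at the base point. The spaces $M[S^n]$ form a spectrum $\K(M)$. For example, an abelian group gives its Eilenberg--Mac\,Lane spectrum, and $\{0,1\}$ with $1+1$ undefined gives the sphere spectrum. If a finite group $G$ acts on $M$, then evaluation on permutation spheres gives a genuine $G$-spectrum $\K_G(M)$.

\begin{thm*}[see Theorem~\ref{thm:main}]
For every finite group $G$, the functor $\K_G$ exhibits the $\infty$-category of connective genuine $G$-spectra as a localization of the category of partial commutative monoids with $G$-action.
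\end{thm*}

The comparison we prove holds before stabilization. It therefore extends the theorem of Dold and Thom \cite{DT} from ordinary homology to all connective homology theories, with the labels remaining discrete.

\begin{thm*}[see Corollary~\ref{cor:dt}]
For every connective spectrum $E$ there is a partial commutative monoid $M$ with $M[Y]\simeq\Omega^\infty(E\wedge Y)$, naturally in connected pointed spaces $Y$. In particular, $\pi_*M[Y]\cong\widetilde E_*(Y)$.
\end{thm*}

A \emph{generalized orthoalgebra} is a cancellative partial commutative monoid in which no non-zero element can be added to itself. These suffice non-equivariantly, and they give a combinatorial characterization of finiteness.

\begin{thm*}[see Theorem~\ref{thm:finite}]
A spectrum is finite and connective if and only if it is equivalent to $\K(M)$ for a finite generalized orthoalgebra $M$.
\end{thm*}

Finally, Schwede's formula for global algebraic $K$-theory makes sense for a partial commutative monoid with an action of the monoid of injections of $\{1,2,\dots\}$. We show that tame actions already give every connective global spectrum (Theorem~\ref{thm:global}).

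The proofs rest on one observation. Take partial commutative monoids indexed by the faces of a simplicial complex, and add elements over different faces by passing to the union of the faces. Each face then contributes an idempotent element. These idempotents have trivial $K$-theory, but moving them around in a configuration produces the paths and higher simplices of a homotopy colimit.

\subsection*{Related work}
Configuration spaces with partially summable labels go back to Segal \cite{Se73}. Shimakawa \cite{Sh01} showed that they define homology theories, and Mostovoy \cite{Mo} described Dold--Thom functors for arbitrary connective spectra using \emph{topological} partial monoids. We know of no earlier result of this kind with discrete labels. An unstable analogue is McDuff's theorem that every connected homotopy type is the classifying space of a discrete monoid \cite{McD}. Other relatives of Thomason's theorem use symmetric monoidal Mackey functors \cite{CCP} or stable $\infty$-categories \cite{RSW} as input.

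Several of our ingredients are classical. Resolving a $\Gamma$-space through a category of elements is also the starting point of Mandell's inverse $K$-theory \cite{Ma}, and we subdivide twice, as Thomason does in \cite{Th80}. Construction~\ref{constr:glue} is a partial version of the P\l onka sum \cite{Pl}. Lemma~\ref{lemma:ran} is the usual proof that the Ran space is contractible \cite[3.4.1]{BD}. The example in Lemma~\ref{lemma:Z} is in the spirit of the orthomodular lattices without states or measures of Greechie \cite{Gr} and Navara \cite{Na}.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and recalls what we need about $\Gamma$-spaces. In Section~\ref{sec:lambda} we construct a functor $\Lambda$ from $\Gamma$-spaces to partial commutative monoids, and in Section~\ref{sec:main} we prove that it is a homotopy inverse. Section~\ref{sec:finite} treats generalized orthoalgebras and finite spectra. Section~\ref{sec:outlook} turns to global spectra.

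\section{Background}\label{sec:background}
Throughout, $G$ is a finite group and spaces are simplicial sets.

\subsection{Partial commutative monoids}
\begin{defi}
A \emph{partial commutative monoid} is a set $M$ with an element $0$ and a partially defined operation $+$. We require that $0+x=x$ for all $x$, and that
\[
x+y=y+x,\qquad (x+y)+z=x+(y+z)
\]
in the strong sense: if one side is defined, then so is the other, and they agree. An \emph{additive map} preserves $0$ and all sums that are defined. We write $\cat{PCM}$ for the resulting category and $G\text{-}\cat{PCM}$ for its category of $G$-objects.
\end{defi}

A finite family is \emph{summable} if its sum is defined. This does not depend on the order or the bracketing, and it passes to subfamilies. Products in $\cat{PCM}$ are formed componentwise. A subset containing $0$ and closed under the defined sums is again a partial commutative monoid.

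\begin{ex}
We write $\BB=\{0,1\}$ for the monoid with $1+1=1$. For a finite set $S$, we write $2^S$ for the set of its subsets, where $x+y=x\cup y$ is defined if and only if $x\cap y=\varnothing$. A partial map $f\colon S'\pto S$ induces an additive map $f^{-1}\colon2^S\to2^{S'}$. If $f$ is surjective, then $f^{-1}$ is injective, and it preserves and reflects disjointness.
\end{ex}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-spaces}
A \emph{$\Gamma$-space} is a functor $X$ from finite pointed sets to pointed spaces with $X(*)=*$. We identify pointed maps $S_+\to T_+$ with partial maps $S\pto T$. We extend $X$ to all pointed sets by filtered colimits, and to pointed spaces $Y$ by $X(Y)_n=X(Y_n)_n$. A \emph{$\Gamma$-$G$-space} is a $\Gamma$-space with a $G$-action. If $G$ also acts on $Y$, then it acts diagonally on $X(Y)$.

For a finite $G$-set $A$, let $S^A$ be the $A$-fold smash power of the simplicial circle. The spaces $X(S^A)$ form a $G$-spectrum $X(\Sph)$. A map of $\Gamma$-$G$-spaces is a \emph{stable equivalence} if it induces isomorphisms on $\pi_*^H$ of these spectra for all $H\subset G$.

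\begin{thm}[Segal, Bousfield--Friedlander, Shimakawa, Ostermayr]\label{thm:gamma}
The functor $X\mapsto X(\Sph)$ exhibits the $\infty$-category of connective genuine $G$-spectra as the localization of the category of $\Gamma$-$G$-spaces at the stable equivalences.
\end{thm}

See \cite{Se74,BF} for $G=1$ and \cite{Sh89,Os} in general. In \cite{BF,Os} the result is stated for homotopy categories. The equivalence there is induced by a Quillen adjunction, so it lifts to $\infty$-categories.

\begin{constr}
For $M\in\cat{PCM}$, let $\gamma(M)$ be the discrete $\Gamma$-space whose value on $S_+$ is the set of summable $S$-indexed families. A partial map acts by summing over its fibres. We put $M[Y]=\gamma(M)(Y)$ and $\K(M)=\gamma(M)(\Sph)$. We write $\K_G(M)$ for the latter if $G$ acts on $M$. A map in $G\text{-}\cat{PCM}$ is a \emph{stable equivalence} if its image under $\gamma$ is one.
\end{constr}

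The functor $M\mapsto M[Y]$ preserves finite products. The set $\gamma(2^S)(T_+)$ consists of the partial maps $S\pto T$. Hence $2^S[Y]=Y^S$ and $\K(2^S)\simeq\prod_S\Sph$.

\begin{defi}
A map $X\to X'$ of $\Gamma$-$G$-spaces is a \emph{Dold--Thom equivalence} if $X(Y)^H\to X'(Y)^H$ is a weak equivalence for all $H\subset G$ and all pointed $G$-spaces $Y$ whose underlying space is connected.
\end{defi}

Since $S^A$ is connected for $A\ne\varnothing$, every Dold--Thom equivalence is a stable equivalence.

\subsection{Homotopy colimits}
We form homotopy colimits of pointed spaces by the pointed Bousfield--Kan construction, and those of $\Gamma$-spaces objectwise. They commute with evaluation at $Y$. If $G$ acts on a small category $\E$ and compatibly on a diagram $F$, then inspection of simplices gives
\begin{equation}\label{eq:fixed}
\big(\hocolim\nolimits_{\E}F\big)^H=\hocolim\nolimits_{\E^H}F^H.
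\end{equation}
A functor $p\colon\mathcal D\to\E$ is \emph{cofinal} if all comma categories $c\downarrow p$ are weakly contractible. It then induces weak equivalences on homotopy colimits.

For a poset $P$, let $\ch P$ be the poset of its finite non-empty chains. For a small category $\E$, let $\sd\E$ be the poset of pairs $(A,e)$, where $A\subset\mathbb Z$ is finite and non-empty and $e\colon A\to\E$ is a functor, ordered by restriction. Both constructions commute with fixed points. For $\ch$ this is because a group preserving a finite chain fixes it pointwise.

\begin{lemma}\label{lemma:cofinal}
The functors $\max\colon\ch P\to P$ and $p\colon\sd\E\to\E$, $(A,e)\mapsto e(\max A)$, are cofinal.
\end{lemma}
\begin{proof}
The poset $c\downarrow\max$ is contracted by the zig-zag
\[
\sigma\supset\sigma\cap P_{\ge c}\subset(\sigma\cap P_{\ge c})\cup\{c\}\supset\{c\}.
\]

For $p$, consider the evident functor $j\colon\sd(c\downarrow\E)\to c\downarrow p$. Given an object $(A,e,\varphi\colon c\to e(\max A))$ of the target, form the poset of pairs $(a\in A,\psi\colon c\to e(a))$ with $\psi$ lifting $\varphi$. It has a greatest element, and its poset of chains is $j\downarrow(A,e,\varphi)$. So $j$ is a weak equivalence by Quillen's Theorem~A. Every finite subposet of $\sd(c\downarrow\E)$ can be coned off by inserting the initial object $\id_c$ at a sufficiently negative integer. Hence $\sd(c\downarrow\E)$ is weakly contractible.
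\end{proof}

\section{From \texorpdfstring{$\Gamma$}{Gamma}-spaces to partial commutative monoids}\label{sec:lambda}
Every $\Gamma$-space is a homotopy colimit of the representable ones, $\gamma(2^S)$. We would like to form this homotopy colimit inside $\cat{PCM}$. We can do so when the diagram is indexed by a poset and its maps reflect disjointness. Afterwards we show that these two restrictions cost nothing.

\subsection{Gluing Boolean algebras}
Let $\Omega$ be the category of non-empty finite sets and surjective partial maps. A \emph{Boolean diagram} $(P,S)$ is a poset $P$ with a functor $P\to\Omega^\op$, $v\mapsto S_v$. A morphism $(P,S)\to(P',S')$ is a strictly monotone map $\varphi\colon P\to P'$ together with natural bijections $S_v\cong S'_{\varphi(v)}$.

For $\sigma\in\ch P$ we put $S_\sigma=S_{\max\sigma}$. If $\sigma\subset\tau$ and $x\subset S_\sigma$, we write $x^\tau\subset S_\tau$ for the preimage of $x$.

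\begin{constr}\label{constr:glue}
For a Boolean diagram $(P,S)$, let
\[
\Lambda=\Lambda(P,S)=\{0\}\amalg\{(\sigma,x):\sigma\in\ch P,\ x\subset S_\sigma\}.
\]
The element $0$ is neutral. The sum of $(\sigma,x)$ and $(\tau,y)$ is defined if and only if $\rho=\sigma\cup\tau$ is a chain and $x^\rho\cap y^\rho=\varnothing$. In this case it is $(\rho,x^\rho\cup y^\rho)$.

Disjointness may be tested in any chain containing $\rho$. So either bracketing of a triple sum is defined precisely if the union of the three chains is a chain, over which the three subsets are pairwise disjoint. The two bracketings then agree. Thus $\Lambda$ is a partial commutative monoid, functorially in $(P,S)$.

For $\sigma\in\ch P$, let $\Lambda_\sigma\subset\Lambda$ consist of $0$ and the $(\tau,x)$ with $\tau\subset\sigma$. The additive maps
\[
q_\sigma\colon\Lambda_\sigma\to2^{S_\sigma},\qquad(\tau,x)\mapsto x^\sigma,
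\]
are natural in $\sigma$.
\end{constr}

The elements $(\sigma,\varnothing)$ are the idempotents mentioned in the introduction. They are harmless for the following reason.

\begin{lemma}\label{lemma:ran}
Let $H$ be a finite group and $Y$ a pointed $H$-space with connected underlying space. Then $\BB[Y]^H$ is weakly contractible.
\end{lemma}
\begin{proof}
The $n$-simplices of $R=\BB[Y]^H$ are the finite invariant sets of non-base $n$-simplices of $Y$. Union makes $R$ a simplicial commutative monoid. Passing to orbits defines a pointed simplicial map $Y\to R$. Every vertex of $R$ is a sum of vertices in its image, so $R$ is connected. The addition of $R$ induces the group law on each $\pi_n(R,0)$. Since $u+u=u$ in $R$, these groups vanish.
\end{proof}

We will use this in the following way. Suppose that a weakly contractible simplicial monoid $R$ acts on a space $F$. In the homotopy category, the action $R\times F\to F$ equals the projection, because both are left inverse to the weak equivalence $\{0\}\times F\to R\times F$. So for maps $f,g\colon F\to F$ and $r,r'\colon F\to R$ we have
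\begin{equation}\label{eq:absorb}
f+r=g+r'\quad\Longrightarrow\quad f=g\text{ in the homotopy category.}
\end{equation}

\begin{prop}\label{prop:glue}
Let $G$ act on the Boolean diagram $(P,S)$, let $H\subset G$, and let $Y$ be a pointed $G$-space.
\begin{enumerate}
\item The map $\hocolim_{\sigma\in(\ch P)^H}\Lambda_\sigma[Y]^H\to\Lambda[Y]^H$ is a weak equivalence.
\item If $Y$ is connected and $\sigma\in(\ch P)^H$, then $q_\sigma\colon\Lambda_\sigma[Y]^H\to2^{S_\sigma}[Y]^H$ is a weak equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $u$ be a non-base simplex of $\Lambda[Y]^H$. The union of the chains occurring in its labels is an $H$-fixed chain $\sigma(u)$, and $u$ lies in $\Lambda_\sigma[Y]$ if and only if $\sigma(u)\subset\sigma$. In each simplicial degree, our diagram is therefore the wedge, over all $u$, of the pointed diagrams corepresented by $\sigma(u)$. Each of these has homotopy colimit $S^0$. The claim follows by passing to diagonals.

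(2) Let $R\subset\Lambda_\sigma$ consist of $0$ and the elements $(\tau,\varnothing)$. This is a monoid isomorphic to $\BB^\sigma$, with trivial $H$-action. Its elements can be added to every element of $\Lambda_\sigma$, which gives an additive map $R\times\Lambda_\sigma\to\Lambda_\sigma$. So the monoid $R[Y]^H$ acts on $\Lambda_\sigma[Y]^H$, and it is weakly contractible by Lemma~\ref{lemma:ran}.

Define $s\colon2^{S_\sigma}\to\Lambda_\sigma$ and $r\colon\Lambda_\sigma\to R$ on non-zero elements by
\[
s(x)=(\sigma,x),\qquad r(u)=(\sigma,\varnothing).
\]
Both maps are $H$-equivariant. They are additive because in their sources a sum of non-zero elements is non-zero. We have $q_\sigma s=\id$, and for $u\neq0$,
\[
u+r(u)=(\sigma,q_\sigma u)=sq_\sigma(u)+r(u).
\]
So $\id+r=sq_\sigma+r$ on $\Lambda_\sigma[Y]^H$. By \eqref{eq:absorb}, $s$ is inverse to $q_\sigma$ in the homotopy category.
\end{proof}

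\begin{ex}
Let $G=1$, and let $S$ be constant at a one-element set. Then $\K(\Lambda)\simeq\Sigma^\infty_+NP$ by the proposition and Lemma~\ref{lemma:cofinal}. Here $\Lambda$ consists of $0$ and two elements for each chain of $P$.
\end{ex}

\subsection{Remembering supports}
We next pass from arbitrary partial maps to surjective ones.

\begin{constr}\label{constr:plus}
For a $\Gamma$-space $X$, define a $\Gamma$-space $X^+$ by
\[
X^+(T_+)=\coprod_{T'\subset T}X(T'_+).
\]
The base point is the summand for $T'=\varnothing$. A partial map $f$ sends $(T',x)$ to $(f(T'),f_*x)$. The split injections $X(T'_+)\to X(T_+)$ define a map $\varepsilon\colon X^+\to X$. They also identify $X^+$ with the sub-$\Gamma$-space of $\gamma(\BB)\times X$ consisting of those $(T',x)$ for which $x$ comes from $X(T'_+)$.
\end{constr}

\begin{lemma}\label{lemma:plus}
For every $\Gamma$-$G$-space $X$, the map $\varepsilon$ is a Dold--Thom equivalence.
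\end{lemma}
\begin{proof}
Let $Y$ be connected and let $x$ be an $n$-simplex of $X(Y)^H$. Let $p\colon F\to\Delta^n$ be the pullback of $X^+(Y)^H\to X(Y)^H$ along $x$. It suffices to show that each such $F$ is weakly contractible.

The simplex $x$ comes from $X(T_+)_n$ for some finite $H$-invariant set $T$ of non-base $n$-simplices of $Y$. The pair $(T,x)$ defines a section $s$ of $p$. The monoid $R=\BB[Y]^H$ acts on $F$ by enlarging the first coordinate, and this coordinate is itself a map $r\colon F\to R$. We have
\[
\id+rsp=sp+r,
\]
since on a simplex $u$ both sides lie over $p(u)$ and have first coordinate $r(u)\cup rsp(u)$. By Lemma~\ref{lemma:ran} and \eqref{eq:absorb}, the identity of $F$ factors through $\Delta^n$ in the homotopy category.
\end{proof}

\subsection{The functor \texorpdfstring{$\Lambda_U$}{Lambda}}
\begin{constr}\label{constr:lambda}
Let $X$ be a $\Gamma$-space and $U$ a set. The category $\E=\E_U(X)$ has as objects the triples $(S,n,x)$, where $S\subset U$ is finite and non-empty and $x\in X(S_+)_n$. A morphism $(S,n,x)\to(S',n',x')$ is a pair
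\[
f\colon S'\pto S\text{ in }\Omega,\qquad\theta\colon[n]\to[n']\text{ in }\Delta,\qquad\text{with }x=\theta^*f_*x'.
\]
The composite $\sd\E\to\E\to\Omega^\op$ is a Boolean diagram, and we put
\[
\Lambda_U(X)=\Lambda(\sd\E,S).
\]
This is functorial in maps of $\Gamma$-spaces and in injections of $U$. In particular, actions of $G$ on $X$ and $U$ induce an action on $\Lambda_U(X)$.

An object $(S,n,x)$ determines a map
\[
\gamma(2^S)\wedge\Delta^n_+\to X^+,\qquad(g,\alpha)\mapsto(g(S),\alpha^*g_*x).
\]
These maps are natural on $\E$ because the maps $f$ are surjective. They assemble into
\begin{equation}\label{eq:resolution}
\hocolim_{(S,n,x)\in\E}\gamma(2^S)\wedge\Delta^n_+\longrightarrow X^+.
\end{equation}
\end{constr}

We call a $G$-set $U$ \emph{complete} if every finite $G$-set embeds into it. Then every finite $H$-set embeds $H$-equivariantly into $U$, for all $H\subset G$.

\begin{lemma}\label{lemma:resolution}
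Let $X$ be a $\Gamma$-$G$-space and $U$ a complete $G$-set. Then \eqref{eq:resolution} is a Dold--Thom equivalence.
\end{lemma}
\begin{proof}
By passage to filtered colimits and diagonals, it suffices to get a weak equivalence on $H$-fixed points after evaluating at $T_+$, for each finite $H$-set $T$. Both sides then decompose into the base point and one summand for each non-empty invariant subset $T'\subset T$. On the right, this summand is $Q=X(T'_+)^H$. On the left, by \eqref{eq:fixed}, it is the unpointed homotopy colimit of the simplices $\Delta^n$ over the following category $\mathcal C$. Its objects are the $(S,n,x,g)$ with $(S,n,x)\in\E^H$ and $g\colon S\pto T'$ an equivariant surjection. Its morphisms are those morphisms $(f,\theta)$ of $\E^H$ with $g'=gf$.

Choose an equivariant embedding $T'\subset U$. The objects with $S=T'$ and $g=\id$ form a full subcategory of $\mathcal C$, which is the category of simplices $\Delta\downarrow Q$. Its inclusion has the right adjoint
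\[
\pi\colon\mathcal C\to\Delta\downarrow Q,\qquad(S,n,x,g)\mapsto(n,g_*x).
\]
Right adjoints are cofinal. Our map is induced by $\pi$, followed by the standard weak equivalence $\hocolim_{\Delta\downarrow Q}\Delta^n\to Q$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{constr}\label{constr:W}
In the situation of Construction~\ref{constr:lambda}, write $(S_\sigma,n_\sigma,x_\sigma)$ for the image of $\sigma\in\ch\sd\E$ in $\E$, and put
\[
W_U(X)=\hocolim_{\sigma\in\ch\sd\E}\gamma(\Lambda_\sigma)\wedge\Delta^{n_\sigma}_+.
\]
Collapsing the simplices and including $\Lambda_\sigma$ into $\Lambda_U(X)$ gives a map $a\colon W_U(X)\to\gamma(\Lambda_UX)$. We define $b\colon W_U(X)\to X$ as the composite
\begin{equation}\label{eq:b}
W_U(X)\to\hocolim_{\ch\sd\E}\gamma(2^{S_\sigma})\wedge\Delta^{n_\sigma}_+\to\hocolim_{\E}\gamma(2^S)\wedge\Delta^n_+\to X^+\to X,
\end{equation}
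whose first map is induced by the $q_\sigma$. Both $a$ and $b$ are natural in $X$ and $U$.
\end{constr}

\begin{thm}\label{thm:unstable}
Let $U$ be a complete $G$-set.
\begin{enumerate}
\item For every $\Gamma$-$G$-space $X$, the maps
\[
\gamma(\Lambda_UX)\xleftarrow{\ a\ }W_U(X)\xrightarrow{\ b\ }X
\]
are Dold--Thom equivalences.
\item For $M\in G\text{-}\cat{PCM}$ there is a natural equivariant additive map $c\colon\Lambda_U\gamma(M)\to M$ such that $\gamma(c)$ is a Dold--Thom equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Evaluate at a connected $Y$ and take $H$-fixed points, using \eqref{eq:fixed}. Then $a$ becomes a weak equivalence by Proposition~\ref{prop:glue}(1). So do the four maps in \eqref{eq:b}: the first by Proposition~\ref{prop:glue}(2), the second by Lemma~\ref{lemma:cofinal} applied to $\E^H$ and $\sd(\E^H)$, the third by Lemma~\ref{lemma:resolution}, and the last by Lemma~\ref{lemma:plus}.

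(2) For $X=\gamma(M)$, the simplex $x_\sigma$ is a summable family $(m_s)_{s\in S_\sigma}$. We put $c(\sigma,y)=\sum_{s\in y}m_s$. If $\sigma\subset\tau$, then $x_\sigma$ arises from $x_\tau$ by summing over the fibres of $S_\tau\pto S_\sigma$. Hence $c(\tau,y^\tau)=c(\sigma,y)$, and $c$ is additive. By construction $\gamma(c)\circ a=b$, so the claim follows from (1).
\end{proof}

\begin{thm}\label{thm:main}
Let $U$ be a complete $G$-set. The functors $\gamma$ and $\Lambda_U$ induce mutually inverse equivalences between the $\infty$-categorical localizations of $G\text{-}\cat{PCM}$ and of the category of $\Gamma$-$G$-spaces at the stable equivalences. Consequently, $\K_G$ induces an equivalence
\[
G\text{-}\cat{PCM}[\textup{stable equivalences}^{-1}]\simeq\mathrm{Sp}^G_{\ge0}.
\]
\end{thm}
\begin{proof}
The functor $\gamma$ preserves and reflects stable equivalences by definition. Theorem~\ref{thm:unstable}(1) then shows that $\Lambda_U$ preserves them, and that $\gamma\Lambda_U$ is connected to the identity by natural stable equivalences. Part~(2) shows the same for $\Lambda_U\gamma$. The last statement follows from Theorem~\ref{thm:gamma}.
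\end{proof}

\begin{cor}\label{cor:dt}
For every connective spectrum $E$ there is an $M\in\cat{PCM}$ with $M[Y]\simeq\Omega^\infty(E\wedge Y)$, naturally in connected pointed spaces $Y$.
\end{cor}
\begin{proof}
By \cite[Sections 4 and 5]{BF}, $E$ is the spectrum of a very special $\Gamma$-space $X$, and then $X(Y)\simeq\Omega^\infty(E\wedge Y)$ naturally in $Y$. Take $M=\Lambda_U(X)$ for an infinite set $U$, and apply Theorem~\ref{thm:unstable}(1).
\end{proof}

\begin{warn}
The connectedness of $Y$ is essential, since $M[S^0]=M$ is discrete.
\end{warn}

\section{Finite spectra}\label{sec:finite}
In this section $G=1$. Recall that $M\in\cat{PCM}$ is a \emph{generalized orthoalgebra} if $x+y=x+z$ implies $y=z$, and if $x+x$ is defined only for $x=0$. In this case $x+y=0$ forces $x=y=0$, because then $(x+y)+x$ is defined, and hence so is $x+x$.

\begin{thm}\label{thm:finite}
\begin{enumerate}
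\item The functor $\K$ exhibits the $\infty$-category of connective spectra as a localization of the full subcategory of $\cat{PCM}$ spanned by the generalized orthoalgebras.
\item A spectrum is equivalent to $\K(M)$ for a finite generalized orthoalgebra $M$ if and only if it is finite and connective.
\end{enumerate}
\end{thm}

To prove this we have to remove the idempotents from Construction~\ref{constr:glue}, and we have to find finite Boolean diagrams. We will use freely that $\K$ preserves finite products. We will also use that $X\mapsto X(\Sph)$ sends pushouts along monomorphisms to homotopy pushouts, as it does so in each level.

\subsection{Gluing without idempotents}
The following object will take the place of $\BB$.

\begin{lemma}\label{lemma:Z}
There is a finite generalized orthoalgebra $Z$ with $\K(Z)\simeq0$ that contains an element $1\ne0$ which is summable only with $0$.
\end{lemma}
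\begin{proof}
For $v\in V=\mathbb Z/5\times\mathbb Z/5$, consider the disjoint subsets
\[
B_v=v+\{(0,0),(\pm1,\pm1)\},\qquad C_v=v+\{(\pm1,0),(0,\pm1)\}
\]
of $V$, which have five and four elements respectively. The two coordinate projections of either set have three elements each and determine $v$. So none of these fifty sets contains another.

Let $D$ be the simplicial complex with these sets as facets, including the empty face. We add two faces if they are disjoint and their union is a face. Let $Z$ be obtained from $D$ by identifying $B_v$ with $C_v$ for each $v$. Facets are summable only with $0$, so $Z$ inherits the structure of a partial commutative monoid. No non-zero element can be added to itself, and $Z$ is cancellative because $B_v\cap C_v=\varnothing$. Let $1$ be the class of $B_{(0,0)}$.

The space $D[S^n]\subset(S^n)^V$ arises from $\bigvee_VS^n$ by attaching cells of dimension at least $2n$. Thus $\K(D)\simeq\bigvee_V\Sph$, and a face represents the sum of its vertices in $\pi_0=\mathbb Z[V]$. Each facet generates a copy of $\gamma(2^{\{1\}})$ in $\gamma(D)$. These copies meet only in the base point, and $\gamma(Z)$ is obtained by identifying them in pairs. So $\K(Z)$ is the cofibre of the self-map of $\bigvee_V\Sph$ that induces $v\mapsto\sum B_v-\sum C_v$ on $\pi_0$.

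In the group ring $\mathbb Z[V]=\mathbb Z[s,t]/(s^5-1,t^5-1)$, this map is multiplication by $(s+s^{-1}-1)(t+t^{-1}-1)$. This element is a unit, since
\[
(s+s^{-1}-1)(s^2+s^{-2}-1)=1.
\]
Hence the cofibre vanishes.
\end{proof}

An idempotent can be shared by several summands, whereas $1\in Z$ cannot. We therefore use one copy of $Z$ for each element of each $S_v$.

\begin{constr}
Let $F$ be a finite rooted forest with set of leaves $L$. For a node $t\in F$, let $\ell(t)\subset L$ be the set of leaves descending from $t$; for a leaf this is $\{t\}$. Define
\[
\Theta(F)=\{(z,x)\in Z^F\times2^L: x\text{ is a union of sets }\ell(t)\text{ with }z_t=1\},
\]
where the empty union is allowed. Since $1$ is summable only with $0$, this subset is closed under the defined sums. So $\Theta(F)$ is a generalized orthoalgebra.
\end{constr}

\begin{lemma}\label{lemma:forest}
The projection $\Theta(F)\to2^L$ is a stable equivalence.
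\end{lemma}
\begin{proof}
Write $I=\{0,1\}$ for $2^{\{1\}}$. For a non-empty collection $\mathcal A$ of non-empty subsets of $F$, put
\[
N_{\mathcal A}=\{(z,e)\in Z^F\times I: e=0,\text{ or }z|_A\equiv1\text{ for some }A\in\mathcal A\}.
\]
We first show by induction on $|\mathcal A|$ that $N_{\mathcal A}\to I$ is a stable equivalence. For $\mathcal A=\{A\}$ this follows from
\[
\gamma(N_{\{A\}})\cong\big(\gamma(Z^A)\vee\gamma(I)\big)\times\gamma(Z^{F\smallsetminus A}).
\]
Now let $\mathcal A=\mathcal A'\sqcup\{A\}$. A summable family has at most one entry with $e=1$. So $\gamma(N_{\mathcal A})$ is the union of $\gamma(N_{\mathcal A'})$ and $\gamma(N_{\{A\}})$. Their intersection is $\gamma(N_{\mathcal A''})$ for $\mathcal A''=\{A'\cup A:A'\in\mathcal A'\}$. The inductive hypothesis applies to all three, and the claim follows.

We now prove the lemma by induction on $|F|$. Since $\Theta$ turns disjoint unions into products, we may assume that $F$ is a tree, with root $r$. If $F=\{r\}$, then $\Theta(F)=N_{\{\{r\}\}}$ and we are done.

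Otherwise $F'=F\smallsetminus\{r\}$ has the same leaves as $F$. Identify $I$ with $\{\varnothing,L\}\subset2^L$. Suppose that an entry of a summable family in $\Theta(F)$ does not lie in $Z\times\Theta(F')$. Then this entry has $x=L$ and $z_r=1$, and all other entries have $x=\varnothing$. Therefore
\[
\gamma(\Theta(F))=\gamma(Z\times\Theta(F'))\cup\gamma(N_{\{\{r\}\}}).
\]
The intersection of the two terms is $\gamma(N_{\mathcal A})$, where $\mathcal A$ consists of the sets $\{r\}\cup A$ with $A\subset F'$ and $\bigcup_{t\in A}\ell(t)=L$. By the first paragraph, $N_{\mathcal A}\to N_{\{\{r\}\}}$ is a stable equivalence. Hence so is $Z\times\Theta(F')\to\Theta(F)$. The inductive hypothesis and $\K(Z)\simeq0$ finish the proof.
\end{proof}

\begin{constr}
Let $(P,S)$ be a Boolean diagram and $\sigma\in\ch P$. We make $F_\sigma=\coprod_{v\in\sigma}S_v$ into a forest: the parent of $t\in S_v$ is its image at the preceding vertex of $\sigma$, whenever this image is defined. As the structure maps are surjective, the set of leaves is $S_\sigma$. Put $\Lambda^Z_\sigma=\Theta(F_\sigma)$.

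For $\sigma\subset\tau$ we map $\Lambda^Z_\sigma$ to $\Lambda^Z_\tau$ by extending $z$ by zero and replacing $x$ by $x^\tau$. This map is injective, and it preserves and reflects summability. Let $\Lambda^Z=\Lambda^Z(P,S)$ be the colimit of the pointed sets $\Lambda^Z_\sigma$.

A non-zero element $u=(z,x)$ has $z\ne0$. It thus determines the chain $\sigma(u)$ of those $v$ for which $z|_{S_v}\ne0$, and it lies in $\Lambda^Z_\tau$ if and only if $\sigma(u)\subset\tau$. We add two elements of $\Lambda^Z$ if they lie in a common $\Lambda^Z_\tau$ and are summable there. Then $\sigma(u+u')=\sigma(u)\cup\sigma(u')$. So every iterated sum, and every equation between such sums, takes place in a single $\Lambda^Z_\tau$. It follows that $\Lambda^Z$ is a generalized orthoalgebra. It is functorial in $(P,S)$, and it is finite if $P$ is.
\end{constr}

The proof of Proposition~\ref{prop:glue}(1) used only the existence of the chains $\sigma(u)$, so it applies to $\Lambda^Z$. Together with Lemmas~\ref{lemma:forest} and~\ref{lemma:cofinal}, this gives
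\begin{equation}\label{eq:Z-glue}
\K(\Lambda^Z(P,S))\simeq\hocolim_{\sigma\in\ch P}\K(\Lambda^Z_\sigma)\simeq\hocolim_{v\in P}\K(2^{S_v}).
\end{equation}

\subsection{Finite Boolean diagrams}
\begin{prop}\label{prop:finite-diagram}
For every finite connective spectrum $E$ there is a Boolean diagram $(P,S)$ with $P$ finite and $\hocolim_{v\in P}\K(2^{S_v})\simeq E$.
\end{prop}
\begin{proof}
Replace $\Omega$ by the skeleton with objects $\mathbf n=\{1,\dots,n\}$. For a simplicial set $L$ over $N\Omega^\op$, let $\kappa(L)$ be the colimit of $v\mapsto\K(2^{S_v})$ over $L$, formed in the $\infty$-category of spectra. The functor $\kappa$ preserves filtered colimits, sends pushouts along monomorphisms to pushouts, and inverts cofinal maps \cite[Sections 4.1.1, 4.2.3 and 4.4.2]{HTT}. Every finite simplicial set receives a cofinal map from the nerve of a finite poset \cite[4.2.3.16]{HTT}. So it suffices to find a finite $L$ with $\kappa(L)\simeq E$.

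We can build $E$ from a non-empty finite wedge of copies of $\Sph$ by attaching finitely many cells of positive dimension. The wedge is $\kappa$ of a finite set over $\mathbf1$. So let $L$ be finite with a vertex over $\mathbf1$, and let $\alpha\in\pi_k\kappa(L)$ with $k\ge0$. We have to realize the cofibre of $\alpha$ by a finite simplicial set containing $L$.

\emph{Step 1: enlarging $L$.} Apply the small object argument to $L\to N\Omega^\op$, using all inclusions of finite simplicial sets over $N\Omega^\op$ that are inverted by $\kappa$. We obtain $L\subset L^\infty$ such that $L^\infty$ has the extension property for these inclusions. Moreover, $L^\infty$ is a filtered union of finite $L'\supset L$ for which $\kappa(L)\to\kappa(L')$ is an equivalence.

Right horn inclusions are cofinal, so $L^\infty\to N\Omega^\op$ is a right fibration. Let $J$ be the corresponding functor from $\Omega$ to spaces, and let $N\simeq J(\mathbf1)$ be the fibre over $\mathbf1$. It is a non-empty Kan complex.

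\emph{Step 2: the structure of $J$.} Suppose that $f_1,\dots,f_n\colon\mathbf n\pto\mathbf1$ are maps in $\Omega$ whose domains of definition form a basis of $\pi_0\K(2^{\mathbf n})=\mathbb Z^n$. Let $A$ consist of $n$ vertices over $\mathbf1$. Let $A^\triangleright$ be the cone on $A$, with cone point over $\mathbf n$ and edges over the $f_i$. Then $\kappa$ inverts $A\subset A^\triangleright$, as well as its pushout products with the maps $\partial\Delta^m\subset\Delta^m$. The extension property therefore shows that
\[
(f_1,\dots,f_n)\colon J(\mathbf n)\to N^n
\]
is an equivalence.

Define a $\Gamma$-space by $J^+(T_+)=*\amalg\coprod_{\varnothing\ne T'\subset T}J(T')$, as in Construction~\ref{constr:plus}. The basis $\{1\},\dots,\{n\}$ shows that $J^+$ is special, with underlying $E_\infty$-monoid $N_+$. The basis $\{1\},\{1,2\}$ for $n=2$ shows that the shear map of $N$ is an equivalence. So translation by any point of $N$ is a self-equivalence of $N$.

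\emph{Step 3: the map $N\to\Omega^\infty\kappa(L^\infty)$ is an equivalence.} The functor $J\mapsto J^+$ preserves colimits and sends $\Omega(S,-)$ to $\gamma(2^S)$. Hence $J^+(\Sph)\simeq\kappa(L^\infty)$. The group completion theorem \cite{Se74,MS} gives
\[
H_*(\Omega^\infty\kappa(L^\infty))\cong H_*(N_+)[\pi_0(N)^{-1}].
\]
The elements of $\pi_0(N)$ act invertibly on the submodule $H_*(N)$ and by zero on the quotient $\mathbb Z$. So the right-hand side is $H_*(N)$, and our map is a homology equivalence. Correcting the addition of $N$ by the inverse of a translation makes $N$ an $H$-space whose translations are equivalences. Its components are therefore simple, and the claim follows from Whitehead's theorem.

\emph{Step 4: attaching the cell.} By Step~3 there is a map $\partial\Delta^{k+1}\to N$ whose adjoint $\Sigma^\infty_+\partial\Delta^{k+1}\to\kappa(L^\infty)$ restricts to $\alpha$ on the fibre $\Sigma^k\Sph$ of $\Sigma^\infty_+\partial\Delta^{k+1}\to\Sph$. Its image lies in one of the finite $L'$ from Step~1. Attach $\Delta^{k+1}$ to $L'$ along this map, over the object $\mathbf1$. The result is finite, and its image under $\kappa$ is the cofibre of $\alpha$.
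\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(1) Use $\Lambda^Z$ in place of $\Lambda$ in Constructions~\ref{constr:lambda} and~\ref{constr:W}, with the projections $\Lambda^Z_\sigma\to2^{S_\sigma}$ in place of the $q_\sigma$. This gives a functor from $\Gamma$-spaces to generalized orthoalgebras, with natural maps $a$, $b$ and $c$ defined as before. The proof of Theorem~\ref{thm:unstable} shows that they are stable equivalences, once Proposition~\ref{prop:glue}(2) is replaced by Lemma~\ref{lemma:forest}. We conclude as for Theorem~\ref{thm:main}.

(2) Every finite connective spectrum occurs, by Proposition~\ref{prop:finite-diagram} and \eqref{eq:Z-glue}.

Conversely, let $M$ be a finite generalized orthoalgebra. Filter $\gamma(M)$ by the number of non-zero entries of a family. These entries are pairwise distinct, so the filtration is finite. Its $k$-th quotient is a finite wedge, indexed by the summable $k$-element subsets of $M\smallsetminus\{0\}$, of copies of the $\Gamma$-space
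\[
Q_k(T_+)=\{\text{injections }\mathbf k\to T\}_+.
\]
For $M=2^{\mathbf k}$ the top quotient is a single copy of $Q_k$, and $\K(2^{\mathbf k})$ is finite. By induction on $k$, all $Q_k(\Sph)$ are finite. Hence $\K(M)$ is finite in general. Like the spectrum of any $\Gamma$-space, it is connective.
\end{proof}

\section{Outlook}\label{sec:outlook}
Parsummable categories were introduced for the sake of global algebraic $K$-theory. We close by showing that morphisms are not needed to realize global spectra either. Global homotopy theory is understood with respect to finite groups, in the symmetric spectrum model of \cite{Ha}.

Let $\omega=\{1,2,\dots\}$, and let $\mathcal M$ be the monoid of injections $\omega\to\omega$. An $\mathcal M$-set is \emph{tame} if for each of its elements there is a finite subset of $\omega$ whose pointwise stabilizer fixes that element. An $\mathcal M$-action on a partial commutative monoid or a $\Gamma$-space is \emph{tame} if it is so on the underlying sets.

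\begin{constr}
Let $X$ be a $\Gamma$-space with an $\mathcal M$-action. For a countably infinite set $U$, put $X_U=\mathrm{Bij}(\omega,U)\times_{\mathrm{Aut}(\omega)}X$. The $\mathcal M$-action makes this functorial in injections. Following \cite[Section 3]{Sch}, we define a symmetric spectrum by
\[
X\langle\Sph\rangle(A)=X_{\omega^A}(S^A)
\]
for non-empty finite sets $A$. The structure maps come from the assembly maps and from extending functions by the value $1$. The value at $\varnothing$ does not affect the global homotopy type, and we take it to be a point. For a partial commutative monoid $M$ with an $\mathcal M$-action, we put $\K_\gl(M)=\gamma(M)\langle\Sph\rangle$.
\end{constr}

Schwede's global algebraic $K$-theory of a parsummable category $\mathcal C$ is this construction applied to the tame $\Gamma$-space $S_+\mapsto N(\mathcal C^{\boxtimes S})$. By the global Thomason theorem of \cite{Le2}, it exhibits the $\infty$-category of connective global spectra as a localization of the category of parsummable categories.

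\begin{thm}\label{thm:global}
Let $X$ be a $\Gamma$-space with a tame $\mathcal M$-action. Then the diagonal action on $\Lambda_\omega(X)$ is tame, and $\K_\gl(\Lambda_\omega X)$ is connected to $X\langle\Sph\rangle$ by natural global equivalences. In particular, every connective global spectrum is equivalent to $\K_\gl(M)$ for a partial commutative monoid $M$ with a tame $\mathcal M$-action.
\end{thm}
\begin{proof}
An element of $\Lambda_\omega(X)$ involves finitely many finite subsets of $\omega$ and finitely many simplices of $X$. This proves tameness.

By naturality, the maps $a$ and $b$ of Construction~\ref{constr:W} are $\mathcal M$-equivariant for $U=\omega$. Applying $(-)_U$ to them gives the maps
\[
\gamma(\Lambda_U(X_U))\leftarrow W_U(X_U)\to X_U.
\]
Let $G$ be a finite group, and let $A$ be a finite $G$-set containing a free orbit $G\cdot i$. For $H\subset G$ and $k\ge2$, the function with value $k$ on $H\cdot i$ and value $1$ elsewhere has stabilizer $H$. So the $G$-set $U=\omega^A$ is complete. By Theorem~\ref{thm:unstable}(1) for $Y=S^A$, the maps $a\langle\Sph\rangle$ and $b\langle\Sph\rangle$ are $G$-weak equivalences in level $A$.

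Such $A$ are cofinal among finite $G$-sets. Both maps therefore induce isomorphisms on equivariant homotopy groups for all finite groups, so they are global equivalences \cite{Ha}. The last assertion follows by taking $X(S_+)=N(\mathcal C^{\boxtimes S})$ and using the theorem of \cite{Le2} quoted above.
\end{proof}

This is a realization theorem only. We have not shown that the localization of the category of partial commutative monoids with a tame $\mathcal M$-action is equivalent to the $\infty$-category of connective global spectra. By the argument for Theorem~\ref{thm:main}, that statement is equivalent to the corresponding one for $\Gamma$-spaces with a tame $\mathcal M$-action.

\end{document}
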